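\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{IntroThm}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}
\newtheorem{exs}[theorem]{Examples}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\sT}{\mathcal{T}}
\newcommand{\sGW}{\mathcal{GW}}
\newcommand{\GW}{\operatorname{GW}}
\newcommand{\CW}{\widetilde{\mathrm{CH}}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\ind}{\operatorname{ind}}
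\newcommand{\eu}{\operatorname{eu}}
\newcommand{\crit}{\mathfrak{c}}
\newcommand{\<}{\langle}
\renewcommand{\>}{\rangle}

\begin{document}
\setcounter{tocdepth}{1}

\title[Quadratic Riemann-Hurwitz formulas]{Quadratic Riemann-Hurwitz formulas in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Levine's quadratic Riemann-Hurwitz formula computes the Euler characteristic $\chi(Y/k)\in\GW(k)$ from a morphism $f:Y\to X$. It assumes that $X$ is a curve, that $f$ has finitely many critical points and, if $\dim Y$ is odd, that $X$ has a theta characteristic. We remove all three assumptions.

In odd relative dimension we obtain a formula with no auxiliary choices, whose ramification term lives on the critical locus. We show that no such formula exists when $X$ and $Y$ both have even dimension. In its place we prove a formula, valid in all dimensions, whose main term is an integral of the Euler characteristic of the fibers. Finally, for Morin maps we refine the real formulas of Fukuda and Quine to identities in the Witt ring.
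\end{abstract}
\maketitle

\tableofcontents

\section*{Introduction}

Let $k$ be a perfect field of characteristic $\neq2$; an imperfect field may be replaced by its perfect closure \cite[Remarks 1.1]{Lev}. A smooth projective $k$-scheme $Y$ has an Euler characteristic $\chi(Y/k)$ in the Grothendieck-Witt ring $\GW(k)$, whose rank is the classical Euler characteristic $\chi^{top}(Y)$. Our goal is to compute $\chi(Y/k)$ from the singularities of a morphism
\[
f:Y\to X,\qquad \dim Y=n,\quad \dim X=m\ge1,\quad d:=n-m,
\]
of smooth projective integral $k$-schemes. Let $\crit(f)\subset Y$ be the locus where $df$ is not surjective, and let $\Delta=f(\crit(f))$. We put $H=\<1\>+\<-1\>$ and write $a\equiv b$ if $a-b\in\Z\cdot H$, that is, if $a=b$ in the Witt ring $W(k)$. The missing multiple of $H$ can always be read off from the ranks.

The starting point is the main result of Levine's paper \cite[Corollary 10.4]{Lev}. Suppose that $X$ is a curve, that $\crit(f)$ is finite and, if $n$ is odd, that $X$ has a theta characteristic. Then
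\[
(-1)^n\chi(Y/k)=\sum_{y\in\crit(f)}\Tr_{k(y)/k}\,e_y(df)-D(f)\cdot H,
\]
where $D(f)$ is an integer and $e_y(df)$ is a Scheja-Storch form. Our first result extends this to every $f$ with $\Delta\neq X$. The index $\ind_Z$ appearing in it is recalled in \S\ref{sec:Euler}; for finite $Z$ it is again a sum of traces of Scheja-Storch forms.

\begin{IntroThm}\label{thm:A}
Let $L$ be a line bundle on $X$ and let $\alpha$ be a section of $\Omega_X\otimes L^{2}$ whose zeros are simple and lie outside $\Delta$. Let $j_x$ be the Jacobian determinant of $\alpha$ at a zero $x$, and let $Z_\alpha$ be the set of critical points at which the section $f^*\alpha$ of $\Omega_Y\otimes f^*L^2$ vanishes. Then
\begin{multline*}
(-1)^n\chi(Y/k)=\ind_{Z_\alpha}(f^*\alpha)-N(f,L)\cdot H\\
+(-1)^d\sum_{\alpha(x)=0}\Tr_{k(x)/k}\bigl(\<j_x\>\chi(Y_x/k(x))\bigr)
\end{multline*}
in $\GW(k)$, where $2N(f,L)=\deg\bigl(c_n(\Omega_Y\otimes f^*L^2)-c_n(\Omega_Y)\bigr)$.
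\end{IntroThm}

If $\Delta\ne X$, such a form $\alpha$ exists, after an extension of odd degree if $k$ is finite and $m>1$. A theta characteristic on a curve amounts to an $\alpha$ with no zeros, and in that case Theorem~\ref{thm:A} is Levine's formula.

For even $n$, Levine's formula needs no auxiliary choice, and one would like the same for a general target. Whether this is possible depends on parity. Define $\chi^{top}(f)\in\Z$ by $f_*c_d(T_Y-f^*T_X)=\chi^{top}(f)[X]$. This is the Euler characteristic of the generic fiber when that fiber is smooth.

\begin{IntroThm}\label{thm:B}
1. Suppose that $d$ is odd, with $f$ otherwise arbitrary. There is a canonical element $R(f)\in\GW(k)$, depending only on the germ of $f$ along $\crit(f)$, such that
\[
\chi(Y/k)=\tfrac12\chi^{top}(f)\chi^{top}(X)\cdot H+(-1)^nR(f).
\]
2. Let $m\ge2$ and $d\ge0$ be even, and suppose that $k$ contains a non-square. There are two surjective morphisms $Y\to X$ and $Y'\to X'$ with these dimensions which are isomorphic over Zariski neighborhoods of their discriminants, with $X\cong X'$ and $\chi(Y/k)\not\equiv\chi(Y'/k)$.
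\end{IntroThm}

The remaining parity is that of odd $m$ and $n$. There $\chi(Y/k)\equiv0$, and Theorem~\ref{thm:A} is a reciprocity law.

Part 2 shows that, in general, the main term has to follow the Euler characteristic of the fibers over the whole base. Suppose $f$ is smooth over the complement $U$ of an effective divisor $D$. The forms $\chi(Y_x/k(x))$ then define a section $\chi(f)$ of the Grothendieck-Witt sheaf $\sGW$ over $U$, which usually does not extend across $D$. In \S\ref{sec:Integral} we define a canonical $\GW(k)$-linear map
\[
\int_{X,D}:H^0(U,\sGW)\to\GW(k)
\]
for each divisor $D$ satisfying a tameness condition. The condition holds for all effective divisors in characteristic zero, and for reduced simple normal crossing divisors in positive characteristic.

\begin{IntroThm}\label{thm:C}
Suppose that $f$ is surjective, and smooth over the complement $U$ of a tame divisor $D$.\\[2pt]
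1. There is a canonical Chow-Witt zero-cycle class $\rho(f,D)$ supported on $f^{-1}(D)$, depending only on $f$ over a neighborhood of $D$, such that
\[
\chi(Y/k)\equiv\int_{X,D}\chi(f)+\deg\rho(f,D).
\]
2. Let $Y'\to Y$ be a birational morphism of smooth projective schemes which is an isomorphism over $U$. Suppose that $D$ pulls back to a divisor $\sum\nu_iE_i$ on $Y'$ with simple normal crossings and with each $\nu_i$ invertible in $k$. Put $E_I=\bigcap_{i\in I}E_i$ and $\nu_I=\prod_{i\in I}\nu_i$. Then in $\GW(k)$
\[
\chi(Y/k)=\int_{X,D}\chi(f)+\chi_c(f^{-1}(D)/k)+\sum_{I\neq\emptyset}(-1)^{|I|}(1-\<\nu_I\>)\chi(E_I/k).
\]
\end{IntroThm}

Here $\chi_c$ is the Euler characteristic with compact supports. Part 1 allows $f$ to be wildly ramified. In characteristic zero, part 2 applies to every surjective morphism, by resolution of singularities. Its last sum is killed by $4$, so neither the rank nor a signature detects it, but it need not vanish.

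For Morin maps, whose singularities are folds, cusps, swallowtails and their higher analogs, we compute the term $R(f)$ in closed form. Let $\Sigma_i$ be the closure of the locus of singularities of type $A_i$. It is smooth, and $\Sigma_{i+1}$ is cut out in $\Sigma_i$ by a canonical section $\delta_i$ of a line bundle, defined in \S\ref{sec:Morin}. For a section $\delta$ of the square of a line bundle on $M$, with smooth divisor, we let $M(\sqrt\delta)$ be the associated double cover and put
\[
\chi(M,\delta):=\<2\>\chi(M(\sqrt\delta)/k)-\chi(M/k).
\]

\begin{IntroThm}\label{thm:D}
Let $f$ be a Morin map, with $n$ even.\\[2pt]
1. If $d>0$ is odd, then $\chi(Y/k)\equiv R(f)\equiv\sum_{i\text{ odd}}\chi(\Sigma_i,\delta_i)$.\\[2pt]
2. Suppose that $d=0$, and fix a square root of $\omega_Y\otimes f^*\omega_X^{-1}$. Let $f_*(1)\in H^0(X,\sGW)$ be the quadratic degree of $f$, and put $\Sigma_0=Y$ and $\delta_0=\det df$. Then
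\[
\deg\bigl(f_*(1)\cdot e(T_X)\bigr)\equiv\sum_{i\text{ even}}\chi(\Sigma_i,\delta_i).
\]
\end{IntroThm}

We do not treat characteristic two, and we give no closed formula for $\rho(f,D)$ in the wild case.

We turn to earlier work. The numerical formula over a curve is due to Iversen \cite{Iversen}. Kass-Wickelgren \cite{KW} and Bachmann-Wickelgren \cite{BW} identified local indices with Scheja-Storch forms, and \cite{BW,BWExcess} also treat indices along zero loci of positive dimension. Bethea-Kass-Wickelgren \cite{BKW} studied Levine's formula for wildly ramified maps of curves. The conductor formulas of Levine-Pepin Lehalleur-Srinivas \cite{LPS} and Azouri \cite{Azouri} concern quasi-homogeneous singularities over a one-dimensional base. Correction factors $\<\nu\>$, with $\nu$ a positive integer, already appear there.

For a base of higher dimension, the closest result we know is the Grothendieck-Ogg-Shafarevich formula of Jin-Yang \cite{JY} for constructible motivic spectra. It is stated with $2$ inverted, or for a base of odd dimension. Its conductor is defined categorically on the base, and its main term uses a rank defined on all of $X$. We work integrally in every dimension, and we do not need $\chi(f)$ to extend.

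The degeneration in \S\ref{sec:Integral} follows Ginsburg's description of characteristic cycles as limits of graphs of logarithmic forms \cite{Ginsburg}. The real models for Theorem~\ref{thm:D} are due to Fukuda \cite{Fukuda}, Quine \cite{Quine} and Dutertre-Fukui \cite{DF}. The idea of inducting on bundle maps rather than morphisms is taken from Saji-Umehara-Yamada \cite{SUY}.

\section{Euler numbers and local indices}\label{sec:Euler}

We collect here the facts about Chow-Witt groups and Euler classes that we will need. We often omit pullbacks of bundles from the notation.

For $M$ smooth over $k$, $Z\subset M$ closed and $L$ a line bundle, put $\CW^r_Z(M;L)=H^r_Z(M,\mathcal{K}^{MW}_r(L))$. These groups are unchanged when $L$ is multiplied by a square. They have pullbacks, products and proper pushforwards, and they satisfy excision, the projection formula and transverse base change. Pullback to an affine bundle is an isomorphism. See \cite{Fasel,Morel,DJK}.

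If $M$ is projective of dimension $r$, we have the degree map $\CW^r_Z(M;\omega_M)\to\GW(k)$. For an affine bundle $J\to M$ and a closed subset $Z\subset J$, we define the degree on $\CW^r_Z(J;\omega_M)$ by forgetting supports and descending to $M$.

A section $s$ of a rank $r$ bundle $V$ has an Euler class $e_Z(V,s)\in\CW^r_Z(M;\det^{-1}V)$ along each open and closed subset $Z$ of its zero locus. Suppose that $M$ is projective of dimension $r$ and that $V$ is \emph{oriented}, meaning that we are given an isomorphism $\det V\otimes\omega_M\cong\sN^2$. We then put
\[
\ind_Z(s)=\deg e_Z(V,s),\qquad \eu(V)=\deg e(V).
\]
The Euler number $\eu(V)$ is the sum of the indices along the connected components of the zero locus. Local frames $(v_i)$ of $V$ and $(\tau_i)$ of $T_M$ are called \emph{compatible} if $\wedge v_i/{\wedge}\tau_i$ is the square of a section of $\sN$.

Put $\epsilon=-\<-1\>$, so that $\epsilon^2=1$ and $\epsilon\equiv1$. We will use the following facts.

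\begin{enumerate}
\item[(E1)] If $Z$ has codimension $\ge r$, the Rost-Schmid complex identifies $\CW^r_Z(M;L)$ with the group of families of twisted virtual forms at the codimension $r$ points of $Z$ whose residues vanish in codimension $r+1$ \cite[Chapter 5]{Morel}.
\item[(E2)] For an automorphism $g$ of $V$ we have $e_Z(V,gs)=\<\det g\>e_Z(V,s)$. For an exact sequence $0\to V'\to V\to V''\to0$ and a section $s$ of $V'$ we have $e_Z(V,s)=e_Z(V',s)e(V'')$. These identities are the naturality and the multiplicativity of Thom classes \cite{BW,DJK}.
\item[(E3)] The index at an isolated zero $p$ is the trace of the Scheja-Storch form. At a simple zero of $\sum s_iv_i$ it is $\Tr_{k(p)/k}\<\det(\tau_js_i)\>$, computed in compatible frames. If $s=(ux_1^2,x_2,\ldots,x_r)$, with $u$ a unit and the $x_i$ regular parameters, the index is $\equiv0$ \cite[Corollary 4.3, Examples 4.5, 4.6]{Lev}.
\item[(E4)] The image of $e(V)$ in Witt sheaf cohomology is zero if $r$ is odd. If $r$ is even, it is unchanged when $V$ is replaced by $V^\vee$ or by $V\otimes L$, the determinants being identified up to squares in the evident way \cite[Proposition 3.4, Theorems 7.1, 9.1]{Lev}. In particular, $\eu(V)\equiv\eu(V^\vee)\equiv\eu(V\otimes L^2)$.
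\item[(E5)] We have $\eu(T_M)=\chi(M/k)$, and $\chi(M/k)\equiv0$ if $r$ is odd. Moreover, $\eu(\Omega_M)=(-1)^r\chi(M/k)=\epsilon^r\chi(M/k)$ \cite[Theorem 3.1, Corollary 3.2, Theorem 7.1]{Lev}.
\end{enumerate}

We identify determinants by concatenating frames. The order of two factors matters only if both have odd rank. Wherever this occurs below, the degree in question is a multiple of $H$, so the order can be ignored.

Suppose that $f$ is smooth over a non-empty open subset $U\subset X$, and put
\[
\chi(f):=(-1)^df_*e(\Omega_{Y_U/U})\in H^0(U,\sGW).
\]
By base change and (E5), its value at $x\in U$ is $\chi(Y_x/k(x))$. It is determined by its generic value, so it is a multiple of $H$ if $d$ is odd. Thus $(-1)^d\chi(f)=\epsilon^d\chi(f)$ in all cases.

\begin{lemma}\label{lem:Fiber}
Let $J\to U$ be smooth and let $\tilde f:Y\times_XJ\to J$ be the projection. Let $\theta$ be a section over $J$ of the pullback of $\Omega_X$, with zero locus $Z$. Then the section $f^*\theta$ of the pullback of $\Omega_Y$ has zero locus $Z'=\tilde f^{-1}(Z)$, and
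\[
\tilde f_*e_{Z'}(\Omega_Y,f^*\theta)=(-1)^d\,e_Z(\Omega_X,\theta)\cdot\chi(f).
\]
\end{lemma}

\begin{proof}
Over $U$, the sequence of vector bundles $0\to f^*\Omega_X\to\Omega_Y\to\Omega_{Y_U/U}\to0$ is exact. This gives the zero locus, and (E2) gives
\[
e_{Z'}(\Omega_Y,f^*\theta)=\tilde f^*e_Z(\Omega_X,\theta)\cdot e(\Omega_{Y_U/U}).
\]
Now apply the projection formula and base change.
\end{proof}

\begin{lemma}\label{lem:General}
Suppose that $k$ is infinite. Let $V$ be a rank $r$ bundle on a smooth $k$-scheme $S$ of pure dimension, and let $B$ be a finite dimensional space of sections of $V$. If $B$ generates $V$ and $r>\dim S$, a general element of $B$ has no zeros. If $B$ generates the $1$-jets of $V$ and $r=\dim S$, a general element of $B$ has only simple zeros.
\end{lemma}

\begin{proof}
In either case, the sections which fail at a given geometric point of $S$ have codimension $>\dim S$ in $B$.
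\end{proof}

On a projective scheme, the global sections of $V\otimes L^2$ generate its $1$-jets once $L$ is sufficiently ample. This property passes to quotient bundles and to pullbacks along unramified morphisms. In proving an identity in $W(k)$ we may assume that $k$ is infinite, since $W(k)$ injects into the Witt ring of any union of extensions of odd degree.

\section{Twisted one-forms}\label{sec:Forms}

We begin with the formula that depends on a choice of $\alpha$. If $k$ is infinite and $\Delta\neq X$, Lemma~\ref{lem:General}, applied to $X$ and to smooth strata of $\Delta$, provides a form as in Theorem~\ref{thm:A}. Near a zero $x$, write $\alpha=\sum a_i\,dt_i\otimes\ell^2$. Then $j_x=\det(\partial a_i/\partial t_j)(x)$ is well-defined up to squares.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The fibers over the zeros of $\alpha$ do not meet $\crit(f)$, and away from $\crit(f)$ the map $f^*\Omega_X\to\Omega_Y$ is injective on fibers. So the zero locus of $f^*\alpha$ is the disjoint union of $Z_\alpha$ and the fibers $Y_x$ with $\alpha(x)=0$.

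Trivialize $L$ on a neighborhood $U\subset X\setminus\Delta$ of such a point $x$. Lemma~\ref{lem:Fiber}, with $J=U$, and (E3) give
\[
\ind_{Y_x}(f^*\alpha)=(-1)^d\Tr_{k(x)/k}\bigl(\<j_x\>\chi(Y_x/k(x))\bigr).
\]
The sum of all the indices is $\eu(\Omega_Y\otimes f^*L^2)$. By (E4) and (E5), this differs from $(-1)^n\chi(Y/k)$ by a multiple of $H$. Taking ranks shows that the multiple is $N(f,L)$.
\end{proof}

\begin{remark}\label{rem:Finite}
Suppose that, for each $j\ge1$, the locus where the cokernel of $df$ has dimension $j$ has dimension $\le m-j$. For $m=1$ this says that $\crit(f)$ is finite. Along this locus the equation $f^*\alpha=0$ imposes $m-j$ linear conditions on $\alpha$ at each point, provided $\Omega_X\otimes L^2$ is globally generated. So $Z_\alpha$ is finite for general $\alpha$, and $\ind_{Z_\alpha}(f^*\alpha)$ is a finite sum of traces of Scheja-Storch forms.
\end{remark}

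We spell out the case of a curve with no theta characteristic. Let $\alpha$ be a non-zero rational one-form on the curve $X$, having even order at each critical value. Such a form exists over any $k$ if $\Delta$ is finite. Write $\alpha=(a_xt_x^{\nu}+\cdots)dt_x$ in terms of a parameter $t_x$ at $x$. If $\nu$ is odd, the square class of $a_x$ does not depend on $t_x$. If $\nu$ is even, we can and do choose $t_x$ so that $a_x$ is a square.

\begin{corollary}\label{cor:Curve}
Suppose that $X$ is a curve, $n$ is odd and $\crit(f)$ is finite. For $y\in\crit(f)$, let $B_y$ be the Scheja-Storch form of $d(f^*t_{f(y)})$ at $y$. Then
\[
\sum_{y\in\crit(f)}\Tr_{k(y)/k}B_y+\sum_{\operatorname{ord}_x\alpha\text{ odd}}\Tr_{k(x)/k}\bigl(\<a_x\>\chi(Y_x/k(x))\bigr)\equiv0.
\]
\end{corollary}

\begin{proof}
Take $L=\sO_X(-\lfloor\frac12\operatorname{div}\alpha\rfloor)$. As a section of $\Omega_X\otimes L^2$, the form $\alpha$ vanishes exactly at the points where its order is odd. These zeros are simple, with $j_x=a_x$. Near a critical value $x$ it is $u\,dt_x\otimes\ell^2$, with $u$ a unit and $u(x)$ a square. Now use Theorem~\ref{thm:A}, (E3) and (E5).
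\end{proof}

\begin{remark}
Over a number field, the second sum cannot be dropped unless it is empty. Indeed, suppose that $\alpha$ has odd order at $x_0$. Choose non-squares $g,g'\in k(X)$ which are units at all the points of odd order, with the same values at those other than $x_0$, and with $(g/g')(x_0)$ of non-square norm. A fiber of the double cover $X(\sqrt g)$ has Euler characteristic $\<2\>+\<2g(x)\>$. So the second sums for $X(\sqrt g)$ and $X(\sqrt{g'})$ have the same rank and different determinants, and they are not both hyperbolic.
\end{remark}

\section{Odd relative dimension}\label{sec:Odd}

To avoid choosing a one-form, we use all cotangent directions at once. Put $F=f^*\Omega_X$ and let $\pi:P\to Y$ be the bundle of lines in $F$, with tautological sequence
\[
0\to\sO(-1)\to F\to Q\to0.
\]
The composition $\sO(-1)\to F\to\Omega_Y$ is a section $s_f$ of $\Omega_Y(1)$, and its zero locus $C$ lies over $\crit(f)$.

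The bundle $V=\Omega_Y(1)\oplus Q$ has rank $\dim P$. Since $T_{P/Y}=Q(1)$, we have
\[
\det V\otimes\omega_P\cong\omega_Y^2\otimes\sO(d+1).
\]
Thus $V$ is canonically oriented when $d$ is odd, and we define
\[
R(f):=\ind_C(s_f,0).
\]
By excision, $R(f)$ depends only on the germ of $f$ along $\crit(f)$. If $m=1$, then $P=Y$, $V=\Omega_Y\otimes f^*\omega_X^{-1}$ and $s_f=df$. For finite $\crit(f)$ we therefore recover Levine's sum of local indices.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
For (1), note that $R(f)=\eu(V)$. It suffices to check the formula in $W(k)$ and on ranks.

If $n$ is odd, $V$ has a summand of odd rank, so $R(f)\equiv0\equiv\chi(Y/k)$. If $n$ is even, both summands have even rank. By (E4) and (E2) we then have
\[
e(V)=e(\Omega_Y(1))e(Q)=e(T_Y)e(Q(1))=e(T_P)
\]
in Witt sheaf cohomology, and the identifications of determinants used here are those defining the orientation of $V$. Hence $R(f)\equiv\chi(P/k)$. By \cite[Proposition 1.4(4)]{Lev},
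\[
\chi(P/k)=\sum_{i=0}^{m-1}\<-1\>^i\chi(Y/k),
\]
which is $\equiv\chi(Y/k)$ because $m$ is odd.

For the rank, let $h=c_1(\sO(1))$ and let $s_i$ be the degree $i$ part of $c(F)^{-1}$. We have
\[
\pi_*c_{m-1}(Q)=1,\qquad h\,c_{m-1}(Q)=-c_m(F),\qquad \pi_*h^{m-1+i}=s_i.
\]
Expanding $c_n(\Omega_Y(1))=\sum_jh^jc_{n-j}(\Omega_Y)$ gives
\begin{align*}
\pi_*c_{n+m-1}(V)&=c_n(\Omega_Y)-c_m(F)\sum_{j\ge m}c_{n-j}(\Omega_Y)s_{j-m}\\
&=c_n(\Omega_Y)-c_m(F)\,c_d(\Omega_Y-F).
\end{align*}
This has degree $(-1)^n\bigl(\chi^{top}(Y)-\chi^{top}(f)\chi^{top}(X)\bigr)$, which proves (1).

For (2), let $X_0=\P^1\times\P^{m-1}$ and $Y_0=X_0\times\P^d$, and define $f_0:Y_0\to X_0$ by $(t,u,v)\mapsto(t^2,u)$. Its discriminant is $\{0,\infty\}\times\P^{m-1}$. Fix $u_0\in\P^{m-1}(k)$. For $b\in k^\times$, let $X_b$ be the blow-up of $X_0$ at $(b,u_0)$ and let $f_b:Y_b\to X_b$ be the base change of $f_0$.

The schemes $X_b$ are all isomorphic, by rescaling $t$. The maps $f_1$ and $f_b$ both agree with $f_0$ over the complement of the two centers, which is a neighborhood of the discriminant. On the other hand, $Y_b$ is the blow-up of $Y_0$ along the smooth fiber $\P^d\times\Spec k[t]/(t^2-b)$, which has even codimension $m$. Since $d$ is even, the blow-up formula \cite[Proposition 1.4(5)]{Lev} gives
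\[
\chi(Y_b/k)\equiv\chi(Y_0/k)-\<2\>-\<2b\>.
\]
So $\chi(Y_b/k)\not\equiv\chi(Y_1/k)$ if $b$ is not a square.
\end{proof}

\section{Integrating the Euler characteristic of the fibers}\label{sec:Integral}

We now construct the main term in Theorem~\ref{thm:C}. The role of $\alpha$ will be played by a tautological form with logarithmic poles, defined on an affine bundle over $X$.

Let $D$ be an effective divisor on $X$ with complement $U$. If $s$ and $s'$ are local equations of $D$, then $d\log s-d\log s'$ is regular. The expressions $d\log s+\beta$, with $\beta$ a regular one-form, therefore form a torsor under $\Omega_X$. Let $J\to X$ be the corresponding affine bundle. Over $U$ it is the cotangent bundle, and it carries the tautological section $\theta=d\log s+\beta$ of $\Omega_X$. The zero locus $Z\subset J_U$ of $\theta$ maps isomorphically to $U$. We call $D$ \emph{tame} if $Z$ is closed in $J$.

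\begin{lemma}\label{lem:Tame}
The divisor $D$ is tame if $k$ has characteristic zero, or if $D=\sum\nu_iD_i$ has simple normal crossings with each $\nu_i$ invertible in $k$.
\end{lemma}

\begin{proof}
Suppose that $k$ has characteristic zero and that $Z$ is not closed. Then there is an arc $\Spec\bar k[[t]]\to J$ with generic point in $Z$ and closed point over $D$. Along this arc $d\log s=-\beta$, where $\beta$ has regular coefficients. But $d\log s(t)$ has residue $\operatorname{ord}_ts\neq0$, a contradiction.

In the second case, take \'etale coordinates with $s=\prod_{i\le c}x_i^{\nu_i}$ and write $\beta=\sum\xi_i\,dx_i$. Then $Z$ is defined in $J$ by the equations $x_i\xi_i+\nu_i=0$ for $i\le c$ and $\xi_i=0$ for $i>c$.
\end{proof}

For $D$ tame, excision gives $\CW^m_Z(J_U;\omega_X)=\CW^m_Z(J;\omega_X)$. We may thus define
\[
\int_{X,D}q:=\epsilon^m\deg\bigl(e_Z(\Omega_X,\theta)\cdot q\bigr),\qquad q\in H^0(U,\sGW).
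\]

\begin{proposition}\label{prop:Fubini}
Suppose that $D$ is tame and that $f$ is surjective and smooth over $U$. Let $Z'\subset Y\times_XJ$ be the inverse image of $Z$. Then
\begin{equation}\label{eqn:Fubini}
\epsilon^n\deg e_{Z'}(\Omega_Y,f^*\theta)=\int_{X,D}\chi(f).
\end{equation}
If $f^*D$ is also tame, both sides are equal to $\int_{Y,f^*D}1$.
\end{proposition}

\begin{proof}
The subset $Z'$ is closed. By base change, pushforward along $Y\times_XJ\to J$ preserves degrees. So \eqref{eqn:Fubini} follows from Lemma~\ref{lem:Fiber}, applied to $J_U$.

Let $J_Y$, $\theta_Y$ and $Z_Y$ be the objects attached to $f^*D$. Pullback of forms defines a $Y$-morphism $\varphi:Y\times_XJ\to J_Y$ with $\varphi^*\theta_Y=f^*\theta$ and $\varphi^{-1}(Z_Y)=Z'$. As $\varphi$ is a morphism of affine bundles over $Y$, the map $\varphi^*$ preserves degrees. This proves the second assertion.
\end{proof}

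\begin{proposition}\label{prop:SNC}
Let $E=\sum\nu_iE_i$ be an effective divisor on $Y$ with simple normal crossings and with each $\nu_i$ invertible in $k$. Then, with $E_\emptyset=Y$ and $\nu_\emptyset=1$,
\[
\int_{Y,E}1=\sum_I(-1)^{|I|}\<\nu_I\>\chi(E_I/k).
\]
\end{proposition}

\begin{proof}
Let $\mu$ be the coordinate on $\A^1$. Let $A\to Y\times\A^1$ be the affine bundle of expressions $\theta=\mu^2d\log s+\beta$, where $s$ is a local equation of $E$ and $\beta$ lies in $\Omega_Y$. Its fiber over $\mu=1$ is the bundle $J$ attached to $E$, and its fiber over $\mu=0$ is $T^*Y$. In \'etale coordinates with $s=\prod_{i\le c}x_i^{\nu_i}$ we have
\[
\theta=\sum_{i\le c}(\xi_i+\nu_i\mu^2/x_i)\,dx_i+\sum_{i>c}\xi_i\,dx_i.
\]

Let $\Gamma\subset A$ be the zero scheme of $\theta$ as a section of $\Omega_Y(\log E)$. Its equations are
\begin{equation}\label{eqn:Gamma}
x_i\xi_i=-\nu_i\mu^2\quad(i\le c),\qquad \xi_i=0\quad(i>c).
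\end{equation}
The part $\Gamma^\circ$ of $\Gamma$ over $Y\setminus E$ is isomorphic to $(Y\setminus E)\times\A^1$. The rest of $\Gamma$ lies in $\mu=0$ and is the union of the conormal bundles $T^*_{E_I}Y$ with $I\ne\emptyset$. These have codimension $n+1$ in $A$.

We claim that $e_{\Gamma^\circ}(\Omega_Y,\theta)$ extends to a class $\gamma\in\CW^n_\Gamma(A;\omega_Y)$. By (E1), it suffices to extend it near each generic point of each $T^*_{E_I}Y$. There we may take $I=\{1,\ldots,c\}$, and $\xi_1,\ldots,\xi_c$ are units. The regular section
\[
\theta'=\sum_{i\le c}(x_i+\nu_i\mu^2/\xi_i)\,dx_i+\sum_{i>c}\xi_i\,dx_i
\]
of $\Omega_Y$ cuts out $\Gamma$ transversely. Away from $E$, one obtains $\theta$ from $\theta'$ by multiplying the $i$th coefficient by $\xi_i/x_i$, for each $i\le c$. By \eqref{eqn:Gamma}, the function $\xi_i/x_i$ on $\Gamma$ is $-\nu_i$ times a square. So (E2) gives
\begin{equation}\label{eqn:Extend}
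e(\Omega_Y,\theta)=\<(-1)^c\nu_I\>\,e(\Omega_Y,\theta')
\end{equation}
along $\Gamma^\circ$ in this neighborhood. The right-hand side is the required extension.

By homotopy invariance, the restrictions $\gamma_0$ and $\gamma_1$ of $\gamma$ to $\mu=0$ and $\mu=1$ have the same degree. By definition, $\int_{Y,E}1=\epsilon^n\deg\gamma_1$.

To compute $\gamma_0$, take the Euler class with supports of the tautological section of $\Omega_{E_I}$ on $T^*Y|_{E_I}$, and let $\lambda_I$ be its pushforward to $T^*Y$. It is supported on $T^*_{E_I}Y$, and base change and (E5) give
\[
\deg\lambda_I=\eu(\Omega_{E_I})=\epsilon^{n-|I|}\chi(E_I/k).
\]
Locally, $\lambda_I$ is the Euler class of the section $\sum_{i\le c}x_i\,dx_i+\sum_{i>c}\xi_i\,dx_i$, which is the restriction of $\theta'$ to $\mu=0$. Comparing at generic points by means of (E1) and \eqref{eqn:Extend}, we find
\[
\gamma_0=\sum_I\<(-1)^{|I|}\nu_I\>\lambda_I.
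\]
The formula follows, since $\epsilon\<-1\>=-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
For (1), put $E=f^*D$ and let $s_E$ be the canonical section of $\sO(E)$. Then $s_E^2\cdot f^*\theta$ is a regular section of $\Omega_Y\otimes\sO(E)^2$ on the affine bundle $Y\times_XJ$ over $Y$. Its zero locus is the disjoint union of $Z'$ and the inverse image of $E$.

Its Euler class along the inverse image of $E$ descends to a class
\[
\rho(f,D)\in\CW^n_E(Y;\omega_Y),
\]
which by excision depends only on $f$ over a neighborhood of $D$. Near $Z'$ the section $s_E$ trivializes $\sO(E)$, so the Euler class along $Z'$ is the one in \eqref{eqn:Fubini}. The two degrees add up to $\eu(\Omega_Y\otimes\sO(E)^2)\equiv\chi(Y/k)$, which proves (1).

For (2), the composition $Y'\to X$ agrees with $f$ over $U$. Lemma~\ref{lem:Tame} and Propositions~\ref{prop:Fubini} and \ref{prop:SNC} give
\begin{equation}\label{eqn:Integral}
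\int_{X,D}\chi(f)=\sum_I(-1)^{|I|}\<\nu_I\>\chi(E_I/k),\qquad E_\emptyset=Y'.
\end{equation}
The invariant $\chi_c$ is additive for decompositions into an open subset and its complement, and it agrees with $\chi$ on smooth projective schemes \cite[\S2]{Azouri}. Hence
\[
\chi(Y/k)-\chi_c(f^{-1}(D)/k)=\chi_c(Y_U/k)=\sum_I(-1)^{|I|}\chi(E_I/k).
\]
Subtracting \eqref{eqn:Integral} from this finishes the proof.
\end{proof}

Each $\nu_I$ is a sum of four squares, so $4\<\nu_I\>=4\<1\>$. Thus the last sum in Theorem~\ref{thm:C}(2) is killed by $4$.

\begin{remark}
In characteristic zero, the main term can be evaluated using only varieties of dimension at most $m$. Choose $D$ so large that $\chi(f)=\sum\pm\<g_j\>$ with $g_j\in\sO(U)^\times$. The double cover $w^2=g_j$ of $U$ has fiberwise Euler characteristic $\<2\>(1+\<g_j\>)$. So $\int_{X,D}\<g_j\>$ is computed by \eqref{eqn:Integral}, applied to log resolutions of $X$ and of this cover.
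\end{remark}

\begin{exs}
1. For the map $t\mapsto t^3$ of $\P^1_\Q$, with $D=0+\infty$, the last sum in Theorem~\ref{thm:C}(2) is $2\<3\>-2\<1\>$. This is not zero, since $3$ is not a sum of two rational squares.\\[2pt]
2. Let $Y$ be a surface fibered over a curve, with nodal fibers and with $D$ reduced. Consider a rational node whose scheme of branches is $S=\Spec k[w]/(w^2-b)$. Blowing up the node gives a curve of multiplicity $2$, which meets the rest of the fiber in $S$. Modulo $H$, the node contributes $1-\chi(S/k)$ to $\chi_c(f^{-1}(D)/k)$ and $(1-\<2\>)\chi(S/k)$ to the last sum. As $\chi(S/k)=\<2\>+\<2b\>$, the total is $-\<b\>\equiv\<-b\>$. This is the class of the Hessian determinant, in agreement with \cite[Corollary 10.8]{Lev}.
\end{exs}

\section{Morin maps}\label{sec:Morin}

We deduce Theorem~\ref{thm:D} from a formula for bundle maps. Throughout this section we may assume that $k$ is infinite. Let $M$ be smooth and projective of pure even dimension $r$, and let $\delta$ be a section of a line bundle $\sN^2$ whose zero scheme $M_1$ is a smooth divisor, possibly empty.

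We orient $\sT:=T_M(-\log M_1)$ and its dual using the isomorphism $\sO(M_1)\cong\sN^2$ given by $\delta$. Away from $M_1$ these bundles are $T_M$ and $\Omega_M$, and the orientation multiplies the usual local form at a zero $p$ by $\<\delta(p)\>$. In local computations, $x$ will denote the function obtained from $\delta$ by trivializing $\sN$.

\begin{lemma}\label{lem:Cover}
We have $\eu(\sT)\equiv\chi(M,\delta)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:General}, there is a section $\alpha$ of some $\Omega_M\otimes L^2$ whose zeros are simple and lie off $M_1$, and whose image in $\Omega_{M_1}\otimes L^2$ has simple zeros. We compare the local forms of $\alpha$ in $\Omega_M\otimes L^2$, in $\Omega_M(\log M_1)\otimes L^2$, and on $\tilde M=M(\sqrt\delta)$.

At a zero $p$ of $\alpha$ with Jacobian determinant $j$, the three contributions to $\GW(k(p))$ are
\[
\<j\>,\qquad \<j\delta(p)\>,\qquad \<2j\>+\<2j\delta(p)\>.
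\]

The remaining zeros occur where the image of $\alpha$ in $\Omega_{M_1}\otimes L^2$ vanishes. Near such a point, write $\alpha=a\,dx+\sum b_i\,dz_i$. Then $a$ and $j=\det(\partial b_i/\partial z_l)$ are units. We have $a\,dx=ax\cdot dx/x$, and on $\tilde M$, where $w^2=x$, we have $a\,dx=2aw\,dw$. So the three contributions are $0$, $\<aj\>$ and $\<2aj\>$.

In both cases the third contribution is $\<2\>$ times the sum of the first two. By (E4) and (E5), we conclude that $\chi(\tilde M/k)\equiv\<2\>(\chi(M/k)+\eu(\sT))$.
\end{proof}

Now let $\phi:T_M\to\sE$ be a map of rank $r$ bundles whose determinant has zero scheme $M_1$. We orient $\sE$ by the isomorphism $\det\sE\otimes\omega_M\cong\sN^2$ which sends $\det\phi$ to $\delta$. Since $M_1$ is smooth, the kernel $K$ of $\phi|_{M_1}$ is a line bundle.

Put $M_0=M$ and $\delta_0=\delta$. For $i\ge1$, define inductively
\[
\delta_i:=d\delta_{i-1}|_K\in H^0(M_i,\sN^2\otimes K^{-i}),\qquad M_{i+1}:=\{\delta_i=0\}\subset M_i.
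\]
We call $\phi$ \emph{Morin} if each $M_{i+1}$ is a smooth divisor in $M_i$, possibly empty. The induction makes sense because the derivative $d\delta_{i-1}$ is defined on $T_{M_{i-1}}|_{M_i}$ and has kernel $T_{M_i}$, so that $K$ is tangent to $M_i$ along $M_{i+1}$. For even $i$, $\delta_i$ is a section of a square.

\begin{proposition}\label{prop:Morin}
If $\phi$ is Morin, then $\eu(\sE)\equiv\sum_{i\text{ even}}\chi(M_i,\delta_i)$.
\end{proposition}

\begin{proof}
On $M_2$, put $\sE_2=T_{M_1}/K$. The determinant of the projection $\phi_2:T_{M_2}\to\sE_2$ agrees up to a unit with $d\delta_1|_K=\delta_2$, and its kernel along $M_3$ is $K$. So $\phi_2$, together with $\delta_2$, is Morin, with associated sequence $(M_{i+2},\delta_{i+2})$. By induction on $r$ and Lemma~\ref{lem:Cover}, it suffices to prove
\begin{equation}\label{eqn:Step}
\eu(\sE)\equiv\eu(\sT)+\eu(\sE_2).
\end{equation}

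A section $\sigma$ of $\sT\otimes L^2$ induces a section $\sigma'$ of $T_{M_1}\otimes L^2$ and a section $\sigma''$ of $\sE_2\otimes L^2$. By Lemma~\ref{lem:General}, we can choose $L$ and $\sigma$ so that these three sections have simple zeros, lying off $M_1$, $M_2$ and $M_3$ respectively. The zeros of the section $\phi\sigma$ of $\sE\otimes L^2$ are then exactly the zeros of $\sigma$, $\sigma'$ and $\sigma''$. We compute its index at each such point $p$, trivializing $L$ near $p$. If $p\in M_1$, let $\kappa$ be a vector field near $p$ which generates $K$ along $M_1$.

Suppose first that $p$ is a zero of $\sigma$. Near $p$, the map $\sT\to\sE$ is an isomorphism which respects the orientations. So $\sigma$ and $\phi\sigma$ have the same index.

Suppose next that $p$ is a zero of $\sigma'$, so that $\kappa x$ is a unit. Let $\tau_2,\ldots,\tau_r$ be a frame of $\ker dx$ and write $\sigma=\sigma_1x\kappa+\sum_{i\ge2}\sigma_i\tau_i$. Then $\sigma_1$ is a unit, and $x,\sigma_2,\ldots,\sigma_r$ are regular parameters. In the frame $\phi(\kappa)/x,\phi\tau_2,\ldots,\phi\tau_r$ of $\sE$ we have
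\[
\phi\sigma=(\sigma_1x^2,\sigma_2,\ldots,\sigma_r).
\]
The index is $\equiv0$ by (E3).

Finally, suppose that $p$ is a zero of $\sigma''$, and put $y=\kappa x$. Then $M_2=\{x=y=0\}$, and $\kappa y$ represents $\delta_2$, so it is a unit. Choose $\tau_1$ with $\tau_1x=1$, put $\tau_2=\kappa-y\tau_1$, and let $\tau_3,\ldots,\tau_r$ be a frame of $\ker dx\cap\ker dy$. This gives frames
\[
(\tau_1,\ldots,\tau_r),\qquad (x\tau_1,\tau_2,\ldots,\tau_r),\qquad(\phi\tau_1,\phi(\kappa)/x,\phi\tau_3,\ldots,\phi\tau_r)
\]
of $T_M$, $\sT$ and $\sE$. In the first and third of these $\det\phi=x$, so they are compatible. If $\sigma$ has coordinates $\sigma_i$ in the second frame, then
\[
\phi\sigma=(x\sigma_1-y\sigma_2,\ x\sigma_2,\ \sigma_3,\ldots,\sigma_r).
\]
Here $\sigma_2(p)\neq0$, because $\sigma'(p)\neq0$. At $p$ we have
\[
d(x\sigma_1-y\sigma_2)\wedge d(x\sigma_2)=\sigma_2^2\,dx\wedge dy.
\]
The Jacobian determinant of $\phi\sigma$ at $p$ is therefore
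\[
\sigma_2^2\cdot\kappa y\cdot\det(\tau_j\sigma_i)_{i,j\ge3}.
\]
Since $\tau_3,\ldots,\tau_r$ restrict to a frame of $T_{M_2}$, this is, up to a square, the Jacobian determinant of $\sigma''$ for the orientation of $\sE_2$ given by $\delta_2$.

Summing over $p$ and applying (E4) proves \eqref{eqn:Step}.
\end{proof}

We return to $f:Y\to X$, with $n$ even. If $d=0$, we call $f$ a \emph{Morin map} if $df$ is Morin, and we write $(\Sigma_i,\delta_i)_{i\ge0}$ for the associated sequence.

Now let $d>0$ be odd. Suppose that the cokernel of $df$ has dimension $\le1$ everywhere, and that $df$ is transverse to the locus of maps of rank $m-1$. Then $\Sigma_1:=\crit(f)$ is smooth of dimension $m-1$. Let $K'$, $\sE$ and $Q'$ be the kernel, image and cokernel of $df$ along $\Sigma_1$. The determinant of the Hessian $K'\to K'^\vee\otimes Q'$ is a section
\[
\delta_1\in H^0\bigl(\Sigma_1,(\det{}^{-1}K'\otimes Q'^{(d+1)/2})^2\bigr).
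\]
Transversality identifies the Hessian with the projection $K'\to T_Y/T_{\Sigma_1}$. The map $\phi=d(f|_{\Sigma_1})$ is the projection $T_{\Sigma_1}\to T_Y/K'=\sE$. So $\delta_1$ and $\det\phi$ have the same zero scheme, namely that of the determinant of $K'\oplus T_{\Sigma_1}\to T_Y|_{\Sigma_1}$. We call $f$ a \emph{Morin map} if in addition $\phi$ is Morin, and we number the associated sequence as $(\Sigma_i,\delta_i)_{i\ge1}$.

These conditions hold for Morin's normal forms \cite{Morin},
\begin{gather*}
f(u,z,t)=\bigl(u_1,\ldots,u_{m-1},\ q(z_1,\ldots,z_d)+G\bigr),\\
G=at^{i+1}+u_1t+\cdots+u_{i-1}t^{i-1},
\end{gather*}
where $q$ is a non-degenerate quadratic form and $(i+1)!\,a\neq0$. Indeed, $\Sigma_l$ is defined by $z=0$ and $\partial_tG=\cdots=\partial_t^lG=0$, and $\delta_l=\det\Hess(q)\cdot\partial_t^{l+1}G$.

\begin{proof}[Proof of Theorem~\ref{thm:D}]
For (2), the projection formula identifies the left-hand side with $\eu(f^*T_X)$, and we apply Proposition~\ref{prop:Morin} to $df$.

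For (1), take $L$ sufficiently ample and $\alpha$ general in Theorem~\ref{thm:A}. The fiber terms are $\equiv0$ since $d$ is odd, so $\chi(Y/k)\equiv\ind_{Z_\alpha}(f^*\alpha)$. The set $Z_\alpha$ is the zero locus of the section $\bar\alpha$ of $\sE^\vee\otimes L^2$ on $\Sigma_1$ induced by $\alpha$. The restriction of $f$ to $\Sigma_1\setminus\Sigma_2$ is unramified. By Lemma~\ref{lem:General}, the zeros of $\bar\alpha$ therefore avoid $\Sigma_2$ and are simple.

Let $p$ be such a zero, and extend scalars to $k(p)$. By the Morse lemma with parameters, there are formal coordinates in which $f(u,z)=(u,q(z))$, with $q$ a non-degenerate quadratic form in $d+1$ variables. Write $\alpha=\sum a_i\,du_i+b\,dv$, where $v$ is the last coordinate on $X$. Then $b$ is a unit, as $\alpha$ has no zero on $\Delta$. The Jacobian determinant of $f^*\alpha=\sum a_i\,du_i+b\,dq$ at $p$ is
\[
b^{d+1}\cdot\det\Hess(q)\cdot\det(\partial a_i/\partial u_j).
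\]
Since $d+1$ is even, this is, up to a square, the Jacobian determinant of $\bar\alpha$ for the orientation given by $\delta_1$. Hence
\[
\chi(Y/k)\equiv\eu(\sE^\vee\otimes L^2)\equiv\eu(\sE).
\]
Proposition~\ref{prop:Morin} and Theorem~\ref{thm:B} complete the proof.
\end{proof}

\begin{ex}
Let $k$ have characteristic zero and let $X$ be a threefold. Suppose that $n\ge4$ is even and that $f$ has only folds, cusps and swallowtails. Let $\tilde\Sigma$ be the double cover of the critical surface $\Sigma_1$ defined by the Hessian determinant; it is branched along the closure of the curve of cusps. Then
\[
\chi(Y/k)\equiv\<2\>\chi(\tilde\Sigma/k)-\chi(\Sigma_1/k)+\sum_{p\in\Sigma_3}\Tr_{k(p)/k}\<\delta_3(p)\>.
\]
A swallowtail with last coordinate $q(z)+at^4+u_1t+u_2t^2$ contributes $\<6a\det\Hess(q)\>$. Over the real numbers only the sign of this term survives, so the factor $6$ has no counterpart in Fukuda's formula.
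\end{ex}

\end{document}
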